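\documentclass[reqno,11pt]{amsart}
\usepackage{geometry,mathtools,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\DC}{\mathrm{DC}}
\DeclareMathOperator{\meas}{mes}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Localization under slowly decaying perturbations]{Anderson Localization for Quasi-Periodic Schr\"odinger Operators Under Slowly Decaying Perturbations}
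\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schr\"odinger operators on $\Z$ with an analytic quasi-periodic potential, for a fixed phase and almost every frequency vector. Damanik, Li, You and Zhou showed that localization at positive Lyapunov exponent survives an exponentially decaying perturbation. We show that it survives, with the same decay rate of the eigenfunctions, every perturbation that tends to zero and has variation $O(k\exp(-(\log\log k)^A))$ over any $k$ consecutive sites. This includes every $\ell^p$ with $p<\infty$, and monotone perturbations that decay arbitrarily slowly. For one frequency, localization survives every perturbation tending to zero, for almost every choice of two of its values. For the supercritical almost Mathieu operator, pure point spectrum survives every bounded perturbation in this sense.
\end{abstract}

\maketitle
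\tableofcontents

\section{Introduction}

\subsection{Background}

Let $v\in C^\omega(\T^d,\R)$, where $\T=\R/\Z$, and let $g:\Z\to\R$ be bounded. On $\ell^2(\Z)$ consider
\begin{equation}\label{op}
(H_{\alpha,\theta}\psi)_n=\psi_{n+1}+\psi_{n-1}+v(\theta+n\alpha)\psi_n,
\qquad \widetilde H_{\alpha,\theta}=H_{\alpha,\theta}+g .
\end{equation}
We write $L(\alpha,E)$ for the Lyapunov exponent of $H_{\alpha,\theta}$, and $g\in c_0$ if $g(n)\to0$ as $|n|\to\infty$.

A perturbation in $c_0$ leaves the essential spectrum unchanged, and one in $\ell^1$ leaves the absolutely continuous spectrum unchanged. There is no such principle for dense point spectrum, which can become singular continuous when the potential is changed at a single site \cite{dRMS,Gor}. General stability results at positive Lyapunov exponent, such as those of Ruelle and of Kiselev, Last and Simon \cite[Theorem~1.9]{KLS}, work at a fixed energy and require $g$ to decay exponentially. For independent random potentials much more is true, since localization holds on top of any bounded background; see Gorodetski and Kleptsyn \cite{GK} and the references there.

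A quasi-periodic potential has only finitely many parameters. Following Jitomirskaya's work on the almost Mathieu operator \cite{J}, Bourgain and Goldstein \cite{BG} (see also \cite{Bbook,B05}) proved that $H_{\alpha,\theta}$ is localized where $L>0$, for fixed $\theta$ and almost every $\alpha$. For recent results at a fixed frequency and large coupling see \cite{CSZ}, and for periodic $g$ see \cite{DFG}. Decaying perturbations were treated by Damanik, Li, You and Zhou \cite{DLYZ}, whose paper is the closest to this one. In the almost reducible regime they reached the essentially optimal class
\[
\ell^{1,1}=\Big\{g:\sum_n|n|\,|g(n)|<\infty\Big\}.
\]
Their localization theorem \cite[Theorem~1.2]{DLYZ}, and hence their global theorem \cite[Theorem~1.3]{DLYZ}, requires $|g(n)|\le Ce^{-s|n|}$. We know of no later weakening of this assumption.

\subsection{Slowly Decaying Perturbations of Quasi-Periodic Potentials}

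We say that a perturbation of $H_{\alpha,\theta}$ is \emph{localized at the Lyapunov rate} if its spectral measures are pure point on $\{E:L(\alpha,E)>0\}$ and every eigenfunction $\psi$ with eigenvalue $E$ in this set satisfies
\begin{equation}\label{rate}
\lim_{|n|\to\infty}\frac{\log(|\psi_n|^2+|\psi_{n+1}|^2)}{2|n|}=-L(\alpha,E).
\end{equation}

\subsubsection{The Multi-Frequency Case}

Our main result holds for every $d\ge1$.

\begin{theorem}\label{main}
There is $A=A(d)$ with the following property. Let $v\in C^\omega(\T^d,\R)$ and $\theta\in\T^d$. Let $g\in c_0$, and suppose that for some constant $C_g$,
\begin{equation}\label{H}
\sum_{n=a+1}^{a+k}|g(n+1)-g(n)|\le C_g\,k\,e^{-(\log\log k)^A}
\qquad\text{for all }a\in\Z,\ k\ge3 .
\end{equation}
Then $\widetilde H_{\alpha,\theta}$ is localized at the Lyapunov rate for almost every $\alpha\in\T^d$.
\end{theorem}

\begin{remark}
For any $g\in c_0$ the left side of \eqref{H} is $o(k)$, uniformly in $a$. The hypothesis only asks for a rate, and the rate is slower than every power of $k$. It holds for each of the following, and for their sums:
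\begin{enumerate}
\item $g\in\ell^p$ for some $p<\infty$, in particular $g(n)=O(|n|^{-\gamma})$ for some $\gamma>0$;
\item $g(n)=O(e^{-(\log\log|n|)^{A'}})$ for some $A'>A$;
\item $g\in c_0$ with $g(\cdot+1)-g\in\ell^p$ for some $p<\infty$, in particular every $g\in c_0$ that is monotone near $+\infty$ and near $-\infty$.
\end{enumerate}
For (1) and (3) use H\"older's inequality. For (2), treat the sites $|n|\le\sqrt k$ separately.
\end{remark}

\subsubsection{Arbitrary Perturbations}

Condition \eqref{H} can be dropped for $d=1$ if two values of $g$ are typical. For $\tau=(\tau_0,\tau_1)\in\R^2$, let $\widetilde H^\tau_{\alpha,\theta}$ be obtained from $\widetilde H_{\alpha,\theta}$ by adding $\tau_0$ to $g(0)$ and $\tau_1$ to $g(1)$.

\begin{theorem}\label{czero}
Let $v\in C^\omega(\T,\R)$, $\theta\in\T$, and let $g\in c_0$ be arbitrary. Then $\widetilde H^\tau_{\alpha,\theta}$ is localized at the Lyapunov rate for almost every $(\alpha,\tau)\in\T\times\R^2$.
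\end{theorem}

When Herman's lower bound \cite{Her} is positive, $g$ need not decay at all.

\begin{theorem}\label{bounded}
Let $v(x)=\sum_m\hat v(m)e^{2\pi i\langle m,x\rangle}$ be a nonconstant real trigonometric polynomial on $\T^d$. Let $m_*$ have maximal Euclidean length in the support of $\hat v$, and suppose that $\gamma=\log|\hat v(m_*)|>0$. Let $\theta\in\T^d$, and let $g$ be any bounded real sequence. Then for almost every $(\alpha,\tau)\in\T^d\times\R^2$, the operator $\widetilde H^\tau_{\alpha,\theta}$ has pure point spectrum, and its eigenfunctions satisfy $\limsup_{|n|\to\infty}|n|^{-1}\log|\psi_n|\le-\gamma$.
\end{theorem}

For $v(x)=2\lambda\cos2\pi x$ this covers the whole supercritical range $\lambda>1$, with $\gamma=\log\lambda$.

\begin{remark}
The statement one would most like is Theorem~\ref{main} for every $g\in c_0$, with no rate and no parameter $\tau$. We neither prove nor disprove it. By Theorem~\ref{czero} and Fubini's theorem, for $d=1$ the possible counterexamples meet every plane $g+\R\delta_0+\R\delta_1$ in a null set.
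\end{remark}

\subsubsection{Global Picture in the One-Frequency Case}

For $d=1$, Avila's global theory \cite{Av} divides the spectrum $\Sigma$ of $H_{\alpha,\theta}$ into subcritical, critical and supercritical energies, and shows that for typical $v$ none is critical. Let $\Sigma^{sub}$ be the subcritical part. Theorem~\ref{main} extends \cite[Theorem~1.3]{DLYZ} from exponential decay to $\ell^{1,1}$.

\begin{corollary}\label{global}
Let $v\in C^\omega(\T,\R)$, $\theta\in\T$ and $g\in\ell^{1,1}$. For almost every $\alpha$ such that $H_{\alpha,\theta}$ has no critical energy, $\widetilde H_{\alpha,\theta}$ has the following properties.
\begin{enumerate}
\item Its singular continuous spectrum is empty.
\item Its spectral measures are purely absolutely continuous on $\Sigma^{sub}$.
\item Its eigenvalues in a gap of $\Sigma$ do not accumulate at an endpoint lying in $\Sigma^{sub}$.
\item It is localized at the Lyapunov rate.
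\end{enumerate}
\end{corollary}

Parts (2) and (3) come from \cite{DLYZ}; the new parts are (1) and (4). The example in the appendix of \cite{DLYZ} shows that (2) can fail when $g(n)=O(n^{-2})$.

\begin{remark}
We follow the outline of \cite{BG}: first a large deviation estimate, then the removal of double resonances. In \cite{DLYZ}, $g$ is so small on the relevant boxes that a single exceptional set of phases serves for all of them. With slower decay this fails, and two problems arise.

First, the large deviation estimate has to be proved for a non-stationary product, where no ergodic theorem is available. We do this by induction on the length (Proposition~\ref{LDT}). The tools are the avalanche principle of Goldstein and Schlag \cite{GS01} and the passage from an $L^1$ bound to a large deviation bound, an idea that goes back to \cite{BGS}.

Second, the exceptional set now depends on the position $t$ of the box. The usual semi-algebraic argument would remove a set of frequencies of measure at least of order $1/|t|$ for each $t$, and this is not summable. Instead we continue the eigenvalues of the central box analytically in $\alpha$. On a cube of frequencies of side $1/|t|$, the motion of both the frequency and the eigenvalue is then one more small analytic perturbation, and Proposition~\ref{LDT} applies to it directly.
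\end{remark}

Section~\ref{sec2} contains the tools, and Section~\ref{sec3} the large deviation estimate. Theorem~\ref{main} is proved in Section~\ref{sec4}, Theorems~\ref{czero} and \ref{bounded} in Section~\ref{sec5}, and Corollary~\ref{global} in Section~\ref{sec6}.

\section{Preliminaries}\label{sec2}

Replacing $v$ by $v(\theta+\cdot)$, we assume from now on that $\theta=0$. On $\C^d$ we use the maximum norm unless stated otherwise. Fix $0<\rho\le1$ such that $v$ is holomorphic and bounded for $|\im z|<3\rho$. Intervals of sites are written $(a,b]$.

\subsection{Transfer Matrices and the Lyapunov Exponent}

For $\Lambda=(a,b]$ and a complex sequence $h$, put
\[
M_\Lambda(x,\alpha,E;h)=S_b\cdots S_{a+1},\qquad
S_k=\begin{pmatrix}E-v(x+k\alpha)-h_k&-1\\1&0\end{pmatrix},
\]
and $u_\Lambda=|\Lambda|^{-1}\log\|M_\Lambda\|$. Let $L_n(\alpha,E)=\int_{\T^d}u_{(0,n]}(x,\alpha,E;0)\,dx$, so that $L=\lim L_n=\inf L_n$. As long as the entries of the $S_k$ are bounded, $0\le u_\Lambda\le C$. If $M'_\Lambda$ is obtained by changing each upper left entry by at most $\eta$, then telescoping gives
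\begin{equation}\label{tele}
\big|\log\|M_\Lambda\|-\log\|M'_\Lambda\|\big|\le\|M_\Lambda-M'_\Lambda\|\le e^{C|\Lambda|}\eta .
\end{equation}

For $\kappa>0$, let $\DC(\kappa)$ be the set of $\alpha\in[0,1)^d$ such that $\dist(\langle m,\alpha\rangle,\Z)\ge\kappa|m|^{-d-1}$ for all $m\in\Z^d\setminus\{0\}$. The union of these sets has full measure.

\begin{theorem}[\cite{BG,GS01,Bbook}]\label{ldt0}
There is $\sigma=\sigma(d)\in(0,1)$ such that for every $\kappa>0$, every compact $I\subset\R$ and all $n\ge n_0(v,\kappa,I)$,
\[
\meas\{x\in\T^d:|u_{(0,n]}(x,\alpha,E;0)-L_n(\alpha,E)|>n^{-\sigma}\}\le e^{-n^\sigma}
\qquad(\alpha\in\DC(\kappa),\ E\in I).
\]
\end{theorem}

We prove Theorem~\ref{main} for any $A>1/\sigma$.

\begin{theorem}[\cite{BJ,B05}]\label{cont}
The function $L$ is continuous on $\DC(\kappa)\times\R$.
\end{theorem}

\begin{theorem}[Avalanche principle \cite{GS01,GS08}]\label{AP}
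Let $A_1,\dots,A_q\in\mathrm{SL}(2,\C)$, $q\ge2$. Suppose that $\|A_j\|\ge\mu>q$ and $\|A_{j+1}\|\|A_j\|<\mu^{1/2}\|A_{j+1}A_j\|$ for all $j$. Then
\[
\Big|\log\|A_q\cdots A_1\|-\sum_{j=1}^{q-1}\log\|A_{j+1}A_j\|+\sum_{j=2}^{q-1}\log\|A_j\|\Big|\le\frac{Cq}{\mu}.
\]
\end{theorem}

\subsection{Generalized Eigenfunctions}

By Shnol's theorem, for spectrally almost every $E$ the equation $\widetilde H_{\alpha,0}\psi=E\psi$ has a nonzero, real, polynomially bounded solution. Put $\Psi(t)=(\psi_t^2+\psi_{t+1}^2)^{1/2}$. With $M_\Lambda=M_\Lambda(0,\alpha,E;g)$, we have
\begin{equation}\label{poisson}
\Psi(t)\le\frac{\|M_{(t-n,t]}\|\,\Psi(t+n)+\|M_{(t,t+n]}\|\,\Psi(t-n)}{\|M_{(t-n,t+n]}\|}.
\end{equation}
Indeed, let $A_1,A_2\in\mathrm{SL}(2,\R)$ and let $w$ be a Euclidean unit vector. Then
\[
A_2A_1=(A_2w)(A_1^Tw)^T+(A_2w^\perp)(A_1^Tw^\perp)^T,\qquad \|A_1^Tw^\perp\|=\|A_1^{-1}w\|,
\]
so $\|A_2A_1\|\le\|A_1\|\|A_2w\|+\|A_2\|\|A_1^{-1}w\|$. Take $w$ parallel to $(\psi_{t+1},\psi_t)$.

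\subsection{Plurisubharmonic Functions}

If $M(z)$ is a holomorphic matrix function, then $\log\|M(z)\|$ is plurisubharmonic. If $w$ is plurisubharmonic and $\Z^d$-periodic, then $y\mapsto\int_{\T^d}w(x+iy)\,dx$ is convex. We also need two standard estimates.

\begin{lemma}\label{psh}
Let $0<y\le\rho$ and $K\ge1$. The constants below depend only on $d,\rho,K$.

{\rm(a)} Let $w$ be continuous, plurisubharmonic and $\Z^d$-periodic on $\{|\im z|\le\rho\}$, with $0\le w\le K$. Then $w(z)\le C\big(y^{-d}\int_{\T^d}w+y\big)$ for $|\im z|\le y$.

{\rm(b)} Let $Q\subset\R^d$ be a unit cube. Let $u$ be continuous and plurisubharmonic on $\{z\in\C^d:\dist(z,Q)\le y\}$. Suppose that $u\le\lambda+Ky$ there, and that $\int_Q|u-\lambda|\le Ky^{d+1}$. Then for $t>0$,
\[
\meas\{x\in Q:u(x)<\lambda-t\}\le Ce^{-ct/y}.
\]
\end{lemma}

\begin{proof}
(a) Let $P_y$ be the periodized Poisson kernel of the half-plane. It has integral $1$ and is at most $C/y$. In one variable, the maximum principle in a strip gives $w(x\pm iy)\le(P_y*w)(x)+Ky/\rho$. Applying this in each variable proves the bound when $|\im z_j|=y$ for all $j$. The maximum principle in each variable gives the rest.

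(b) Divide $Q$ into equal cubes of side between $y/20$ and $y/10$. By the integral bound, each contains a point $x_0$ with $u(x_0)\ge\lambda-Cy$. For $e\in\R^d$ with $|e|=1$, the function
\[
\varphi(\zeta)=y^{-1}\big(u(x_0+\zeta ye)-\lambda-Ky\big)
\]
is subharmonic and nonpositive in the unit disc, and $\varphi(0)\ge-C$. So on $|\zeta|\le1/10$ it is a bounded function plus the logarithmic potential of a measure of mass at most $C$. Cartan's lemma gives $\meas\{\zeta\in[0,1/10]:\varphi(\zeta)<-t/y\}\le Ce^{-ct/y}$. Integrate over $e$ in polar coordinates and sum over the cubes.
\end{proof}

\subsection{Semi-Algebraic Sets}

A subset of $\R^q$ is \emph{semi-algebraic of degree at most $B$} if it is a Boolean combination of sign conditions on $s$ polynomials of degree at most $B/s$. For $B\ge2$, its coordinate projections are semi-algebraic of degree at most $B^{C(q)}$ \cite[Chapter~9]{Bbook}. A set of degree at most $B$ meets each line in at most $2B+1$ intervals, where points count as intervals.

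The next lemma is a form of Davenport's lattice point count \cite{Dav}.

\begin{lemma}\label{equi}
Let $S\subset[0,1)^{3d}$ be a Borel set that meets every line parallel to a coordinate axis in at most $B$ intervals. Then for $k\in\N$,
\[
\meas\{\alpha\in[0,1)^d:(\alpha,\{k\alpha\},\{k^2\alpha\})\in S\}\le\meas S+2dB/k .
\]
\end{lemma}

\begin{proof}
Let $\alpha$ be uniformly distributed, and put $x_1=\{k\alpha\}$, $x_2=\{k^2\alpha\}$. Then $\alpha=(j+x_1)/k$ and $x_1=(j'+x_2)/k$, where $j,j'\in\{0,\dots,k-1\}^d$ and $x_2$ are independent and uniform. A union $U$ of $B$ intervals contains at most $k\meas U+B$ points of a progression of step $1/k$. Condition on all these variables except one coordinate of $j$. We see that replacing the corresponding coordinate of $\alpha$ by an independent uniform variable lowers the probability of $(\alpha,x_1,x_2)\in S$ by at most $B/k$. Do this for each coordinate of $\alpha$, and then, using $j'$, for each coordinate of $x_1$. The final probability is $\meas S$.
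\end{proof}

\section{Upper Bounds and Large Deviation Estimates}\label{sec3}

In this section and the next, $g$ is as in Theorem~\ref{main} and $A>1/\sigma$. Fix $\kappa>0$, a point $(\alpha_*,E_*)\in\DC(\kappa)\times\R$ with $L_*=L(\alpha_*,E_*)>0$, and $0<\eps<L_*/100$. For $0<r_*\le1$ put
\[
\cA=\{\alpha\in\DC(\kappa):|\alpha-\alpha_*|\le r_*\},\qquad I_j=[E_*-jr_*,E_*+jr_*].
\]
Each $L_m$ is continuous, and $L\le L_n\le L_m+Cm/n$. So by Theorem~\ref{cont} we can fix $r_*$ and $n_*$ such that
\begin{equation}\label{local}
|L_n(\alpha,E)-L_*|\le\eps\qquad(n\ge n_*,\ \alpha\in\cA,\ E\in I_3).
\end{equation}
Constants, and the meaning of ``large'', may depend on $v$, $g$ and these choices.

Given the matrices $S_k$, call an interval $J$ \emph{good} if $|u_J-L_*|\le4\eps$. An \emph{$\ell$-partition} of $\Lambda$ is a partition into $q\ge2$ consecutive intervals $J_1,\dots,J_q$ with lengths in $[\ell,2\ell]$. It is \emph{regular} if all $J_j$ and all $J_j\cup J_{j+1}$ are good. Put $\mu=e^{(L_*-4\eps)\ell}$. Since $32\eps\ell<\frac12\log\mu$, Theorem~\ref{AP} applies to every regular $\ell$-partition with $q<\mu$, and gives
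\begin{equation}\label{APf}
\log\|M_\Lambda\|=\sum_{j=1}^{q-1}\log\|M_{J_j\cup J_{j+1}}\|-\sum_{j=2}^{q-1}\log\|M_{J_j}\|+O(1).
\end{equation}

\subsection{Upper Bound}

A box of length $s$ tolerates perturbations much larger than $e^{-Cs}$.

\begin{lemma}\label{stab}
There is $C_0$ such that the following holds for all large $s$, with
\[
\eta(s)=\exp\big(-C_0(\log s)^{1/\sigma}\big).
\]
Let $\alpha\in\cA$, $E\in I_3$ and $s\le|J|\le2s$. With suprema taken over all complex $h$ such that $|h_k|\le\eta(s)$ on $J$,
\begin{gather}
\int_{\T^d}\sup_h|u_J(x,\alpha,E;h)-L_{|J|}(\alpha,E)|\,dx\le Cs^{-\sigma},\label{stab1}\\
\sup_hu_J(z,\alpha,E;h)\le L_{|J|}(\alpha,E)+C(y^{-d}s^{-\sigma}+y)\qquad(|\im z|\le y,\ 0<y\le\rho).\label{stab2}
\end{gather}
\end{lemma}

\begin{proof}
Take an $\ell$-partition of $J$ with $\ell=\lceil(3\log s)^{1/\sigma}\rceil$. Since $\sigma<1$, we have $\mu>2s$. Apply Theorem~\ref{ldt0} to $J$, to all $J_j$ and to all $J_j\cup J_{j+1}$. The union of the exceptional sets has measure at most $1/s$. Let $x$ lie outside it.

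For $h=0$, all $J_j$ and $J_j\cup J_{j+1}$ satisfy $|u-L_*|\le2\eps$. If $C_0$ is large, then by \eqref{tele} an admissible $h$ changes each of their $\log\|M\|$ by at most $1/s$. So the partition is regular both for $0$ and for $h$, and \eqref{APf} gives $|u_J(x;h)-u_J(x;0)|\le C/s$. Also $|u_J(x;0)-L_{|J|}|\le s^{-\sigma}$. Since $u_J$ is bounded, \eqref{stab1} follows. For \eqref{stab2}, apply Lemma~\ref{psh}(a) to $w=\sup_h\max(u_J-L_{|J|},0)$.
\end{proof}

Use \eqref{stab2} with a fixed small $y$ and a fixed large $s$. Since $|g|\le\eta(s)$ outside a finite set, submultiplicativity shows that all sufficiently long intervals $\Lambda$ satisfy
\begin{equation}\label{upper}
u_\Lambda(x,\alpha,E;g)\le L_*+2\eps\qquad(x\in\T^d,\ \alpha\in\cA,\ E\in I_3).
\end{equation}

\subsection{Large Deviation Estimates}

Put $p(n)=e^{-(\log n)^2}$. For a unit cube $Q\subset\R^d$ with sides parallel to the axes, let $\widehat Q=\{z\in\C^d:\dist(z,Q)\le\rho\}$. The extra perturbation $h$ below depends on the phase and need not be periodic. This is needed in Section~\ref{sec4}.

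\begin{proposition}\label{LDT}
There are $n_1$ and $\eta_0>0$ with the following property. Let $\alpha\in\cA$ and $E\in I_2$. Let $\Lambda$ be an interval of length $n\ge n_1$ on which $|g|\le\eta_0$. Let $Q$ be as above, and let $h_k$, $k\in\Lambda$, be holomorphic near $\widehat Q$ with $|h_k|\le\min(\eta_0,1/n)$ on $\widehat Q$. Then
\[
\meas\{x\in Q:|u_\Lambda(x,\alpha,E;g+h(x))-L_*|>4\eps\}\le p(n).
\]
\end{proposition}

\begin{proof}
Choose $n_1\ge n_*$ such that for $n\ge n_1$, Theorem~\ref{ldt0} applies on $I_3$, $n^{-\sigma}\le\eps$ and $e^{-n^\sigma}\le p(n)$. Given any $n_2$, \eqref{tele} and \eqref{local} prove the claim for $n_1\le n\le n_2$, provided $\eta_0\le r_*$ is small enough.

Now let $n>n_2$, and assume the claim for all lengths in $[n_1,n)$. Subintervals of $\Lambda$ with such lengths inherit the hypotheses. No constant below depends on $n_2$ or $\eta_0$, so we may choose $n_2$ large first and $\eta_0$ afterwards. Write $M_J(z)=M_J(z,\alpha,E;g+h(z))$, and similarly $u_J(z)$. Set
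\[
s=\lceil(\log n)^{(6d+6)/\sigma}\rceil,\qquad y=s^{-\sigma/(2d+2)}\le(\log n)^{-3},\qquad\delta=y^{d+1}=s^{-\sigma/2}.
\]
Bisect $\Lambda$ as evenly as possible, then bisect both halves, and so on for $j_0$ rounds, where $s\le2^{-j_0}n<2s$. Let $\mathcal J$ be the resulting family of intervals. Their lengths lie in $[s,2s]$.

\smallskip\noindent\textbf{Step 1: Additivity in the mean.}
Let $\Lambda'=\Lambda_1\cup\Lambda_2$ be one of the bisections, and let $n'=|\Lambda'|\ge2s$. Put $\ell=\lfloor\sqrt{n'}\rfloor$, so that $n_1\le\ell$, $4\ell<n$ and $n'<\mu$. Choose $\ell$-partitions of $\Lambda_1$ and $\Lambda_2$. Together they form an $\ell$-partition of $\Lambda'$. By the inductive hypothesis, it is regular for all $x\in Q$ outside a set of measure $2n'p(\ell)\le1/n'$. For such $x$, apply \eqref{APf} to $\Lambda'$, $\Lambda_1$ and $\Lambda_2$, and subtract. All terms cancel except three at the junction, each of which is $O(\ell)$. On the exceptional set use the trivial bound $Cn'$. This gives
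\[
\int_Q\big|\log\|M_{\Lambda'}\|-\log\|M_{\Lambda_1}\|-\log\|M_{\Lambda_2}\|\big|\,dx\le C\sqrt{n'} .
\]
Summing over all bisections,
\begin{equation}\label{add}
\int_Q\Big|u_\Lambda-\sum_{J\in\mathcal J}\frac{|J|}nu_J\Big|\,dx\le\frac Cn\sum_{j<j_0}2^j\sqrt{2^{-j}n}\le\frac C{\sqrt s}\le C\delta .
\end{equation}

\smallskip\noindent\textbf{Step 2: Most pieces are almost unperturbed.}
Call $J\in\mathcal J$ \emph{flat} if the oscillation of $g$ on $J$ is at most $\eta(s)/2$. By \eqref{H}, the total length of the other intervals is at most
\[
4C_g\,s\,\eta(s)^{-1}\,n\,e^{-(\log\log n)^A}\le n\delta .
\]
Here we used that $\log(s\,\delta^{-1}\eta(s)^{-1})=O((\log\log n)^{1/\sigma})$ and $A>1/\sigma$. We also have $1/n\le\eta(s)/2$.

Pick $k_J\in J$ for each $J$, and put $E_J=E-g(k_J)\in I_3$ and
\[
\lambda=\sum_{J\in\mathcal J}\frac{|J|}nL_{|J|}(\alpha,E_J).
\]
By \eqref{local}, $|\lambda-L_*|\le\eps$. We have $u_J(z)=u_J(z,\alpha,E_J;g-g(k_J)+h(z))$. If $J$ is flat, the last argument is bounded by $\eta(s)$ on $J$, so Lemma~\ref{stab} applies. From \eqref{stab1} and \eqref{add},
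\[
\int_Q|u_\Lambda-\lambda|\,dx\le C\delta=Cy^{d+1}.
\]
From \eqref{stab2} and submultiplicativity, $u_\Lambda(z)\le\lambda+Cy$ whenever $\dist(z,Q)\le y$.

\smallskip\noindent\textbf{Step 3: Conclusion.}
In particular $u_\Lambda\le L_*+2\eps$ on $Q$. By Lemma~\ref{psh}(b), $u_\Lambda\ge\lambda-\eps\ge L_*-2\eps$ outside a set of measure $C\exp(-c\eps(\log n)^3)\le p(n)$.
\end{proof}

\section{Anderson Localization}\label{sec4}

Write $\Lambda_n(t)=(t-n,t+n]$. We say that $t$ is \emph{$n$-regular at $(\alpha,E)$} if
\[
u_{\Lambda_n(t)}(0,\alpha,E;g)\ge L_*-6\eps .
\]
In that case, if $n$ is large, $\alpha\in\cA$ and $E\in I_3$, then \eqref{poisson} and \eqref{upper} give
\begin{equation}\label{step}
\Psi(t)\le2e^{-(L_*-14\eps)n}\max\{\Psi(t-n),\Psi(t+n)\}.
\end{equation}

\subsection{A Regular Site for Every Energy}

\begin{lemma}\label{two}
There is an integer $D=D(d)\ge2$ such that the following holds for large $n$, with $k=n^D$. For all $\alpha\in\cA$ outside a set of measure $1/n$ and for all $E\in I_1$, each of the pairs $\{k,k^2\}$ and $\{-k,-k^2\}$ contains a site that is $n$-regular at $(\alpha,E)$.
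\end{lemma}

\begin{proof}
We treat the first pair; for the second, replace $x$ by $-x$ below. For $t\in\{k,k^2\}$ put
\[
F_t(x,\alpha,E)=M_{\Lambda_n(t)}(x-t\alpha,\alpha,E;g).
\]
This matrix involves only $v(x+j\alpha)$ with $|j|\le n$, and we are interested in $x=\{t\alpha\}$.

Let $\cA'$ be the union of the cubes of the grid of mesh $n^{-3}$ in $[0,1)^d$ that meet $\cA$. Moving $\alpha$ by at most $n^{-3}$ changes each $v(z+j\alpha)$ by a holomorphic function of size $O(n^{-2})$. Also $|g|\le\eta_0$ on $\Lambda_n(t)$ for large $n$. So Proposition~\ref{LDT} gives
\begin{equation}\label{Ft}
\meas\{x\in[0,1)^d:\|F_t(x,\alpha,E)\|<e^{2n(L_*-4\eps)}\}\le p(2n)\qquad(\alpha\in\cA',\ E\in I_1).
\end{equation}

Truncate the Chebyshev expansion of $v$ on $[-2n,2n]^d$ at degree $n^3$ in each variable. The error is at most $Cn^de^{-cn^2}$. Let $F'_t$ be $F_t$ with $v$ replaced by this polynomial. By \eqref{tele}, $\|F_t-F'_t\|\le1$. Put
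\[
P_t(x,\alpha,E)=\|F'_t\|_{\mathrm{HS}}^2-e^{4n(L_*-5\eps)}.
\]
This is a polynomial of degree at most $n^5$. In $E$ it is monic of degree $4n$. For large $n$,
\begin{equation}\label{impl}
\|F_t\|<e^{2n(L_*-6\eps)}\ \Longrightarrow\ P_t\le0\ \Longrightarrow\ \|F_t\|<e^{2n(L_*-4\eps)} .
\end{equation}

Let $S$ be the set of $(\alpha,x_1,x_2)\in\cA'\times[0,1)^{2d}$ such that some $E\in I_1$ satisfies both $P_k(x_1,\alpha,E)\le0$ and $P_{k^2}(x_2,\alpha,E)\le0$. It is semi-algebraic, and meets every line in at most $n^{C_1}$ intervals, where $C_1$ is an integer depending only on $d$.

To bound $\meas S$, consider the least such $E$. It is the left endpoint of $I_1$, or a root of $P_k(x_1,\alpha,\cdot)$, or a root of $P_{k^2}(x_2,\alpha,\cdot)$. In the first two cases, fix $(\alpha,x_1)$. There are at most $4n+1$ candidates for $E$, and by \eqref{Ft} and \eqref{impl} each confines $x_2$ to a set of measure $p(2n)$. In the third case exchange $x_1$ and $x_2$. By Fubini's theorem, $\meas S\le(8n+1)p(2n)$.

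If $\alpha\in\cA$ and neither $k$ nor $k^2$ is $n$-regular at $(\alpha,E)$ for some $E\in I_1$, then $(\alpha,\{k\alpha\},\{k^2\alpha\})\in S$. Take $D=C_1+2$. By Lemma~\ref{equi}, these $\alpha$ have measure at most $(8n+1)p(2n)+2dn^{-2}\le1/(2n)$.
\end{proof}

\subsection{Elimination of Double Resonances}

For an interval $W$, let $\widetilde H_W(\alpha)$ be the restriction of $\widetilde H_{\alpha,0}$ to $W$. Its eigenvalues are simple, and we denote them by $E_1(\alpha)<\dots<E_{|W|}(\alpha)$.

\begin{lemma}\label{analytic}
Let $m$ be large, $W\subset(-m,m]$ and $r=m^{-5}$. There is a set $X\subset\T^d$ of measure at most $C/m$ such that for $\alpha_0\notin X$, every $E_j$ extends holomorphically to the polydisc $\{\alpha\in\C^d:|\alpha-\alpha_0|<r\}$ and is bounded there by $C$.
\end{lemma}

\begin{proof}
For $|\im\alpha|\le\rho/m$, the matrix $\widetilde H_W(\alpha)$ is holomorphic and periodic, with norm at most $C$. Hence the discriminant $\cD(\alpha)=\prod_{i<j}(E_i-E_j)^2$ of its characteristic polynomial is holomorphic and periodic there, and $\log|\cD|\le Cm^2$.

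For real $\alpha$, let $\phi(E)\in\R^W$ solve the eigenvalue recursion with the Dirichlet condition on the left and first entry $1$. For $i\ne j$ the vectors $\phi(E_i)$ and $\phi(E_j)$ are orthogonal, so
\[
1\le\|\phi(E_i)-\phi(E_j)\|\le e^{Cm}|E_i-E_j| .
\]
Thus $\log|\cD|\ge-Cm^3$ on $\T^d$.

The function $\Phi(y)=\int_{\T^d}\log|\cD(\alpha+iy)|\,d\alpha$ is convex and even. So $|\Phi|\le Cm^3$ for $|y|\le\rho/m$, and $\Phi$ is Lipschitz with constant $Cm^4$ for $|y|\le\rho/(2m)$. The positive measure $\nu=\Delta\log|\cD|$ on $(\C/\Z)^d$ projects to $\Delta\Phi$. Testing against a smooth cutoff at scale $r$ and integrating by parts once, we get
\[
\nu\{|\im\alpha|\le2r\}\le Cm^4r^{d-1}.
\]
By Lelong's inequality, a Euclidean ball of radius $r$ centered at a zero of $\cD$ has $\nu$-measure at least $cr^{2d-2}$. Hence a maximal $2r$-separated set of zeros in $\{|\im\alpha|\le r\}$ has at most $Cm^4r^{1-d}$ points.

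Let $X$ be the set of real points at distance less than $r$ from a zero. It is covered by that many cubes of side $Cr$, so $\meas X\le Cm^4r=C/m$. For $\alpha_0\notin X$, the roots of the characteristic polynomial stay simple on the polydisc, which is simply connected. So they are holomorphic there, and they are bounded by the norm of the matrix.
\end{proof}

\begin{proposition}\label{double}
Let $n$ be large, $m\ge n$, $N=m^{10}$ and $W\subset(-m,m]$. For all $\alpha\in\cA$ outside a set of measure $C/m+N^3p(2n)$, we have
\begin{equation}\label{nodouble}
u_{\Lambda_n(t)}(0,\alpha,E_j(\alpha);g)\ge L_*-4\eps
\qquad\text{whenever }E_j(\alpha)\in I_2\text{ and }N\le|t|\le N^2 .
\end{equation}
\end{proposition}

\begin{proof}
Remove the set $X$ of Lemma~\ref{analytic}, which does not depend on $t$. Note that $r=N^{-1/2}$. Fix $j$ and $t$, and divide $[0,1)^d$ into cubes of side $1/|t|$. We only need to consider cubes that contain a point $\alpha_0\in\cA\setminus X$ with $E_0:=E_j(\alpha_0)\in I_2$.

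Parametrize such a cube by $\alpha=\alpha_0+x/t$, where $x$ ranges over a unit cube $Q\ni0$. For $k\in\Lambda_n(t)$,
\[
v(k\alpha)-E_j(\alpha)=v(x+k\alpha_0)+h_k(x)-E_0,
\]
where
\[
h_k(z)=\Big[v\Big(k\alpha_0+\frac ktz\Big)-v(k\alpha_0+z)\Big]-\Big[E_j\Big(\alpha_0+\frac zt\Big)-E_0\Big].
\]
These functions are holomorphic near $\widehat Q$. On $\widehat Q$ the first bracket is $O(n/N)$, since $|k-t|\le n$. The second is $O(1/(rN))$ by Cauchy's estimate. Thus $|h_k|\le CN^{-1/2}\le\min(\eta_0,1/(2n))$. Also $|g|\le\eta_0$ on $\Lambda_n(t)$.

By Proposition~\ref{LDT} at $(\alpha_0,E_0)$, the inequality in \eqref{nodouble} fails on at most a fraction $p(2n)$ of the cube. Sum over the cubes, and then over the at most $N^3$ pairs $(j,t)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $n$ run through the large powers of $2$, and put
\[
k=n^{2D},\qquad m=k^2,\qquad N=m^{10}.
\]
Apply Lemma~\ref{two} with $n^2$ in place of $n$. Apply Proposition~\ref{double} to the four intervals $W=(a,b]$ with $a\in\{-k,-k^2\}$ and $b\in\{k,k^2\}$. Since $N$ is a fixed power of $n$, the measures of the exceptional sets are summable. By the Borel--Cantelli lemma, almost every $\alpha\in\cA$ avoids them for all large $n$.

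Fix such an $\alpha$. Let $E\in I_1$, and let $\psi$ be a real, polynomially bounded solution with $\Psi(0)=1$.

\smallskip\noindent\textbf{Step 1: $E$ is close to an eigenvalue of a central box.}
By Lemma~\ref{two} we can choose $a$ and $b$ as above that are $n^2$-regular at $(\alpha,E)$. By \eqref{step}, $\Psi(a)+\Psi(b)\le e^{-cn^2}$ for large $n$. The restriction of $\psi$ to $W=(a,b]$ has norm at least $1$, and $\widetilde H_W(\alpha)-E$ maps it to $-\psi_a\delta_{a+1}-\psi_{b+1}\delta_b$. Therefore $|E-E_j(\alpha)|\le e^{-cn^2}$ for some $j$. In particular $E_j(\alpha)\in I_2$.

\smallskip\noindent\textbf{Step 2: Exponential decay.}
By \eqref{nodouble} and \eqref{tele}, every $t$ with $N\le|t|\le N^2$ is $n$-regular at $(\alpha,E)$. If $N^{4/3}\le|t|\le N^{5/3}$, we can iterate \eqref{step} $\lfloor(|t|-N)/n\rfloor$ times. Together with the polynomial bound, this gives for large $n$
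\[
\Psi(t)\le e^{-(L_*-15\eps)|t|}.
\]
When $n$ doubles, $N$ is multiplied by a constant, so these ranges cover all large $|t|$. On the other hand, \eqref{upper} and $\|M^{-1}\|=\|M\|$ give $\Psi(t)\ge e^{-(L_*+2\eps)|t|}$ for large $|t|$. By \eqref{local}, $|L(\alpha,E)-L_*|\le\eps$. Hence
\begin{equation}\label{final}
\limsup_{|t|\to\infty}\Big|\frac{\log\Psi(t)}{|t|}+L(\alpha,E)\Big|\le16\eps .
\end{equation}

\smallskip\noindent\textbf{Step 3: Covering.}
Fix $\kappa$ and $q\in\N$. At each point $(\alpha_*,E_*)\in\DC(\kappa)\times\R$ with $L_*>0$, carry out the above with $\eps=\min(1/q,L_*/200)$. The set $\cA\times I_1$ is a neighborhood of that point in $\DC(\kappa)\times\R$, so countably many such sets cover $\{L>0\}$. Discard the corresponding null sets, for all $q\in\N$ and all $\kappa\in\{1,\frac12,\frac13,\dots\}$. For almost every $\alpha$, \eqref{final} now shows that every nonzero polynomially bounded solution at an energy with $L(\alpha,E)>0$ satisfies \eqref{rate}. By Shnol's theorem, spectrally almost every such energy is an eigenvalue. \qed

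\section{Arbitrary Perturbations}\label{sec5}

In this section $g$ is any bounded real sequence and $I$ is a compact interval. Constants depend on $v$, $\|g\|_\infty$ and $I$. Put
\[
Y_\Lambda(\alpha,E)=\log\|M_\Lambda(0,\alpha,E;g)\|,\qquad
\overline Y_\Lambda(\alpha,E)=\int_{\T^d}\log\|M_\Lambda(x,\alpha,E;g)\|\,dx .
\]

\subsection{Averaging Over Energy and Frequency}

\begin{lemma}\label{energy}
If $\Lambda$ is partitioned into intervals $\Lambda_1,\dots,\Lambda_q$, then for all real $x$ and $\alpha$,
\[
\Big\|\log\|M_\Lambda(x,\alpha,\cdot\,;g)\|-\sum_j\log\|M_{\Lambda_j}(x,\alpha,\cdot\,;g)\|\Big\|_{L^2(I)}\le Cq .
\]
\end{lemma}

\begin{proof}
It suffices to take $q=2$. Let $f_\Lambda(E)$ be the characteristic polynomial of $\widetilde H_{\alpha,x}$ restricted to $\Lambda$, with $f_\emptyset=1$. Decoupling $\Lambda_1$ from $\Lambda_2$ is a perturbation of rank two. So the eigenvalue counting function changes by a function $\xi$ with $|\xi|\le2$, supported in a fixed compact interval. Up to a constant factor, $\log|f_\Lambda/(f_{\Lambda_1}f_{\Lambda_2})|$ is the Hilbert transform of $\xi$. Hence its $L^2$ norm is at most $C$.

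In particular, deleting an end site of an interval changes $\log|f|$ by $O(1)$ in $L^2(I)$. Up to sign, the nonzero entries of $M_\Lambda$ are $f_\Lambda$ and the polynomials obtained by deleting one or both end sites. So $\log\|M_\Lambda\|-\log|f_\Lambda|=O(1)$ in $L^2(I)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{freq}
If $|\Lambda|=n$ is large, then $\|Y_\Lambda-\overline Y_\Lambda\|_{L^2(\T^d\times I)}\le Cn/\log n$.
\end{lemma}

\begin{proof}
Let $\ell=\lfloor c_1\log n\rfloor$ with $c_1>0$ small. Cut $\Lambda$ into $q\le n/\ell$ blocks $(k_j,k_j+\ell]$ and a remainder shorter than $\ell$. Let $\varphi_j(x,\alpha,E)$ be $\log\|M_{(k_j,k_j+\ell]}(x-k_j\alpha,\alpha,E;g)\|$ minus its mean over $x$. By Lemma~\ref{energy} and Minkowski's inequality,
\[
Y_\Lambda-\overline Y_\Lambda=\sum_j\varphi_j(k_j\alpha,\alpha,E)+O(n/\ell)\qquad\text{in }L^2(\T^d\times I).
\]

Fix $E$. Each $\varphi_j$ is bounded by $C\ell$, and is Lipschitz in $(x,\alpha)\in\T^{2d}$ with constant $e^{C\ell}$. If $c_1$ is small, it therefore differs by at most $1$ from its Fej\'er mean of order $\lfloor n^{1/(8d)}\rfloor$. Replacing each $\varphi_j$ by this mean costs at most $q$.

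There remain $O(n^{1/4})$ Fourier modes $(m,m')\in\Z^d\times\Z^d$, all with $m\ne0$. Each contributes a sum $\sum_jb_je^{2\pi i\langle k_jm+m',\alpha\rangle}$ with $|b_j|\le C\ell$. The vectors $k_jm+m'$ are distinct, so this sum has $L^2(d\alpha)$ norm at most $C\ell\sqrt q$. The total is $O(\ell n^{3/4})$.
\end{proof}

\begin{proposition}\label{ae}
For almost every $(\alpha,\tau)$, the following holds for spectrally almost every energy $E$ of $\widetilde H^\tau_{\alpha,0}$. Every nonzero polynomially bounded solution satisfies, as $k\to+\infty$,
\begin{align*}
\log\Psi(k)&\le-\min\{\overline Y_{(0,k]},\overline Y_{(k,2k]}\}+o(k),\\
\log\Psi(-k)&\le-\min\{\overline Y_{(-2k,-k]},\overline Y_{(-k,0]}\}+o(k).
\end{align*}
\end{proposition}

\begin{proof}
We treat the right half-line; the left one is the same. Let $k_i=\lfloor\exp(i^{3/4})\rfloor$. Then $\sum_i(\log k_i)^{-2}<\infty$. By Lemma~\ref{freq}, for almost every $(\alpha,E)$,
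\begin{equation}\label{ae1}
Y_{(0,k]}=\overline Y_{(0,k]}+o(k),\qquad Y_{(k,2k]}=\overline Y_{(k,2k]}+o(k)
\end{equation}
along $k=k_i$. Moving an endpoint by one site changes $Y$ and $\overline Y$ by $O(1)$, and $k_{i+1}/k_i\to1$. So \eqref{ae1} holds along all $k$. Since $\sum k^{-2}<\infty$, Lemma~\ref{energy} also gives, almost everywhere,
\begin{equation}\label{ae2}
Y_{(0,2k]}=Y_{(0,k]}+Y_{(k,2k]}+o(k).
\end{equation}

Let $Z\subset\T^d\times\R$ be a Borel null set outside which these relations hold on both half-lines. The parameter $\tau$ changes each $Y_\Lambda$ only by a bounded amount. So for $(\alpha,E)\notin Z$ and every $\tau$, the stated bounds follow from \eqref{poisson} with $t=\pm k$ and $n=k$.

For almost every $\alpha$ the section $Z_\alpha$ is a null set. We finish by spectral averaging, as in the arguments of Kotani and of Simon and Wolff \cite{SW}. For $i\in\{0,1\}$, the spectral measure of $\widetilde H^\tau_{\alpha,0}$ and $\delta_i$, integrated over $\tau_i\in\R$, is Lebesgue measure. So for almost every $\tau$, neither of these two measures charges $Z_\alpha$. Since $\{\delta_0,\delta_1\}$ is cyclic, no spectral measure does.
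\end{proof}

\subsection{Proof of Theorem \ref{czero}}

Let $\alpha$ be irrational, $L=L(\alpha,E)>0$ and $0<\eps<L/3$. Let $L(y)$ be the Lyapunov exponent of the unperturbed cocycle on the line $\im z=y$. It is even and convex, so $L(y)\ge L$. Avila \cite{Av} proved that $L(y)$ is piecewise affine, and that the cocycle on $\im z=y$ is uniformly hyperbolic if $L(\cdot)$ is positive and affine near $y$. So it is uniformly hyperbolic for all small $y>0$.

Fix such a $y$, and decompose vectors as $w=w^u+w^s$ along the continuous invariant splitting. By unique ergodicity there is $q$ such that every $q$-step unperturbed matrix on this line multiplies $\|w^u\|$ by at least $e^{q(L-\eps)}$ and $\|w^s\|$ by at most $1/2$. All sufficiently small perturbations of these matrices preserve the cones $\|w^s\|\le\|w^u\|$, and multiply $\|w^u\|$ by at least $e^{q(L-2\eps)}$ inside them.

Let $\Lambda$ be any of the four intervals in Proposition~\ref{ae}. Since $g\in c_0$, it follows that for large $k$,
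\[
u_\Lambda(x+iy,\alpha,E;g)\ge L-3\eps\qquad\text{for all }x\in\T .
\]
The function $\Phi(y')=\int_\T u_\Lambda(x+iy',\alpha,E;g)\,dx$ is convex, and $0\le\Phi\le C$ on $[0,\rho]$. Hence $\Phi(0)\ge\Phi(y)-Cy/\rho$. As $y$ and $\eps$ are arbitrarily small, $\overline Y_\Lambda\ge kL-o(k)$.

Proposition~\ref{ae} and Shnol's theorem now give pure point spectrum on $\{L>0\}$. Since every eigenvalue has positive spectral weight, they also give the upper bound in \eqref{rate} for every eigenfunction.

For the lower bound, Furman's theorem \cite{Fur} gives $n$ with $\sup_xu_{(0,n]}(x,\alpha,E;0)\le L+\eps$. By $g\in c_0$ and submultiplicativity, the perturbed transfer matrices from $0$ to $t$ have norm at most $e^{(L+2\eps)|t|}$ for large $|t|$. So $\Psi(t)\ge e^{-(L+2\eps)|t|}\Psi(0)$. \qed

\subsection{Proof of Theorem \ref{bounded}}

Herman's argument \cite{Her} is not affected by $g$. Put $\beta=2\pi\langle m_*,m_*\rangle$. Every $m\ne m_*$ in the support of $\hat v$ satisfies $\langle m,m_*\rangle<\langle m_*,m_*\rangle$. So $e^{-\beta y}|v(x-iym_*)|\to e^\gamma$ as $y\to+\infty$, uniformly in $x$. For every interval $\Lambda$, the convex function
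\[
y\mapsto\int_{\T^d}u_\Lambda(x-iym_*,\alpha,E;g)\,dx-\beta y
\]
therefore tends to $\gamma$ at $+\infty$, and so it is nonincreasing. Its value at $y=0$ gives $\overline Y_\Lambda\ge\gamma|\Lambda|$ for all $\alpha$ and $E$. Now apply Proposition~\ref{ae} and Shnol's theorem as above. \qed

\section{Proof of Corollary \ref{global}}\label{sec6}

For Diophantine $\alpha$, parts (2) and (3) are proved in \cite[Sections~5.3 and 6.2]{DLYZ}. Theorem~1.3 of that paper is stated for exponentially decaying $g$, but these two sections reduce to the proof of its Theorem~1.1 and use only $g\in\ell^{1,1}$. Part (4) is Theorem~\ref{main}, since $\ell^{1,1}\subset\ell^1$. If no energy is critical, then $\R=\Sigma^{sub}\cup\{E:L(\alpha,E)>0\}$, so (1) follows from (2) and (4). \qed

\end{document}
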